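# Elementary Proofs of the Quantum Inequalities of Quantum Mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eveson, Fewster and Verch showed that quantum mechanical densities, which can be arbitrarily negative at a point, obey state-independent lower bounds once they are averaged in space ('kinematical' quantum inequalities) or in time ('dynamical' quantum inequalities). We give simpler, self-contained proofs of both types of bound at full strength. The dynamical inequalities, with their original constants, follow from Plancherel's theorem applied to a single scalar function of time. The kinematical inequality has so far rested on the Fefferman–Phong theorem. We prove it directly, by averaging Taylor's formula over a classical random variable constructed from the state. This requires no Calderón–Zygmund decomposition, no representation of the symbol as a sum of squares, no induction on dimension and no pseudodifferential calculus.

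## 1 Introduction

Quantisation does not respect pointwise positivity. A particle with positive momentum can have negative probability flux [2], and a classically nonnegative energy density can acquire negative expectation values. Bounds on the size and extent of such effects originate in Ford's work on quantum fields [3] and are called quantum inequalities (QIs).

Eveson, Fewster and Verch [1] established QIs in quantum mechanics. Their main result consists of four statements, whose labels we retain. Statement (I) says that Weyl-quantised densities are unbounded at each point, and (II) bounds spatial averages from below for nonnegative observables of second order in momentum. Statements (III) and (IV) bound time averages of the energy density in a general system, and include a bound on backflow as a special case. Our aim is to prove all four by elementary means.

The deepest statement is (II), which is obtained in [1] by quoting the Fefferman–Phong inequality [4, 5]. That inequality has been revisited by Bony [6], Tataru [7], Lerner and Morimoto [8] and Boulkhemair [9]. The proofs known to us all analyse the *observable*. They localise it at scales dictated by its size and Hessian, split off a square using the implicit function theorem, and induct on the number of variables. The pieces are then quantised and reassembled by a symbolic calculus.

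We analyse the *state* instead. At each point of phase space, the logarithm of the smoothed Wigner function supplies a mean, a covariance and a third moment. The Cauchy–Schwarz inequality shows that these belong to a genuine random variable. Positivity of the observable is then used just once: its classical expectation is nonnegative.

Statements (III) and (IV) are proved in [1] by writing the averaged densities as double spectral integrals, factorising their kernels with the convolution theorem and a Fourier identity quoted from [10, 11], and rearranging the resulting triple integrals. All these steps can be omitted. It is enough to apply the product rule, as is done for the flux in [1, Sect. 2.2] and in [11, Appendix A], to the scalar function $t\mapsto\psi_t(x)$.

Sect. 2 illustrates the random variable method in an easy case. Sect. 3 proves (I) and (II). Sect. 4, which can be read independently, proves (III), (IV) and the backflow bound. Throughout, $\widehat g(u)=\int dt\,e^{-iut}g(t)$, inner products are antilinear in the first slot, and $\{s\}_+=\max\{0,s\}$.

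## 2 An introductory example

Set $\hbar=1$ and consider a nonnegative observable $A(x,p)=\alpha(x)p^2+\beta(x)p+\gamma(x)$ with coefficients in $C_0^\infty(\mathbb R)$. Let $\psi$ be a normalised Schwartz function without zeros, and let $W_\psi$ be its Wigner function, defined in (3.1) below. Put $z=-i\psi'/\psi$, and give a classical particle at $x$ the random momentum $P=\operatorname{Re}z\pm\operatorname{Im}z$, the two signs being equally likely. (These are the forward and backward drifts of Nelson [15].) Then
$$
|\psi|^2\,\mathbb E P=\int dp\;p\,W_\psi,\qquad
|\psi|^2\,\mathbb E P^2=|\psi'|^2=\int dp\;p^2\,W_\psi+\tfrac14\big(|\psi|^2\big)''.
$$
The classical and quantum moments differ only by a total derivative, so
$$
0\le\int dx\,|\psi|^2\,\mathbb E A(x,P)=\int dx\,dp\;A\,W_\psi+\frac14\int dx\,\alpha''|\psi|^2 .
$$
The quantum expectation of $A$ is therefore at least $-\frac14\sup\alpha''$. For the kinetic energy density this is the bound of [1, Sect. 3, Example 1].

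A general observable is not polynomial in $p$, and we will replace it locally by its cubic Taylor polynomial. We must then match three moments up to total derivatives, and do so locally in phase space.

## 3 Kinematical quantum inequalities

In this section $\hbar=1$; the general case follows on replacing $F(x,p)$ by $F(x,\hbar p)$. For $\varphi,\psi\in\mathscr S(\mathbb R^n)$ let
$$
W(\varphi,\psi)(x,p)=\pi^{-n}\int d^ny\;e^{2ip\cdot y}\,\overline{\varphi(x+y)}\,\psi(x-y),\qquad W_\psi=W(\psi,\psi). \tag{3.1}
$$
We have absorbed the factor $(2\pi)^{-n}$ of [1] into $W$, so that $\int d^np\,W_\psi(x,p)=|\psi(x)|^2$. The density and the Weyl quantisation of an observable $F$ are given by
$$
\langle\rho_F(x)\rangle_\psi=\int d^np\;F(x,p)W_\psi(x,p),\qquad
\langle F_w\rangle_\psi=\int d^nx\,\langle\rho_F(x)\rangle_\psi .
$$

The class $S^r$ consists of the smooth $F$ obeying $|\partial_x^\alpha\partial_p^\beta F|\le C_{K,\alpha,\beta}(1+|p|)^{r-|\beta|}$ for $x$ in each compact set $K$. We write $F\in S^r_{\rm hom}$ if $F=F_{\rm pr}+F_{\rm sub}$, where $F_{\rm sub}\in S^{r-1}$, while $F_{\rm pr}\in S^r$ is homogeneous of degree $r$ in $p$ and nonzero for $p\ne0$. The statements to be proved are these.

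**(I)** *If $F\in S^r_{\rm hom}$ is real and $r\ge1$, then at each $x$ the density $\langle\rho_F(x)\rangle_\psi$ has neither an upper nor a lower bound over normalised $\psi\in C_0^\infty(\mathbb R^n)$.*

**(II)** *If $F\in S^2$ and $\chi\in C_0^\infty(\mathbb R^n)$ are nonnegative, there is a constant $C$ such that every normalised $\psi\in\mathscr S(\mathbb R^n)$ satisfies*
$$
\int d^nx\;\chi(x)\langle\rho_F(x)\rangle_\psi\ge-C .
$$

We will obtain (II) by rescaling the following estimate, which is of the type found in [6, 8, 9]. Here $\triangle$ is the Laplacian on $\mathbb R^{2n}$.

**(II′)** *Let $A\in C_0^\infty(\mathbb R^{2n})$ be nonnegative, with all fourth derivatives bounded in modulus by $M$. There is a constant $C_n$, depending only on $n$, such that every normalised $\psi\in\mathscr S(\mathbb R^n)$ satisfies*
$$
\langle A_w\rangle_\psi\ge-C_nM-\tfrac18\|(\triangle^2A)_w\| .
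$$

### 3.1 Unboundedness at a point

To prove (I) we superpose a slow and a fast wavepacket, as was done for the flux in [12]. By translation we may take $x=0$. Fix $k\neq0$, a real number $b$, and a normalised $\varphi\in C_0^\infty(\mathbb R^n)$ with $\varphi(0)\ne0$. For $\psi_\lambda(y)=(1+be^{i\lambda k\cdot y})\varphi(y)$, Eq. (3.1) gives
$$
W_{\psi_\lambda}(0,p)=W_\varphi(0,p)+2b\,W_\varphi(0,p-\lambda k/2)+b^2\,W_\varphi(0,p-\lambda k).
$$
As $\lambda\to\infty$ we have $\|\psi_\lambda\|^2\to1+b^2$ and, by dominated convergence,
$$
\lambda^{-r}\langle\rho_F(0)\rangle_{\psi_\lambda}\longrightarrow(2^{1-r}b+b^2)\,F_{\rm pr}(0,k)\,|\varphi(0)|^2 .
$$
The choices $b=1$ and $b=-2^{-r}$ give nonzero limits of opposite sign. ∎

### 3.2 Local moments of the state

In Sects. 3.2–3.4, $\psi$ is a fixed normalised Schwartz function, and the constants implied by $\lesssim$ and $O(\cdot)$ depend only on $n$. Points of phase space are denoted by $X$ and $Y$.

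Let $G_t(X)=(2\pi t)^{-n}e^{-|X|^2/2t}$. A Gaussian integral in (3.1) gives Husimi's formula [18],
$$
G_{1/2}*W(\psi,\varphi)=\overline{\widetilde\psi}\,\widetilde\varphi,\qquad
\widetilde\varphi(x,p)=(2\pi)^{-n/2}\pi^{-n/4}\int d^ny\;e^{-|y-x|^2/2-ip\cdot y}\varphi(y).
$$
We smooth once more, so as to remove zeros, and define
$$
B(\psi,\varphi)=G_1*W(\psi,\varphi)=G_{1/2}*\big(\overline{\widetilde\psi}\,\widetilde\varphi\big),\qquad q=B(\psi,\psi),\qquad \ell=\log q .
$$
At each point, $B$ is a positive semidefinite Hermitian form. The function $q$ is a smooth, strictly positive probability density. Define a function $\kappa\ge1$ by
$$
q\kappa^4=\big[(1+|\cdot|)^4G_{1/2}\big]*|\widetilde\psi|^2,\qquad\text{so that}\qquad\int q\kappa^4\lesssim1. \tag{3.2}
$$
Since $|\partial^\alpha G_{1/2}|\lesssim(1+|\cdot|)^{|\alpha|}G_{1/2}$ for $|\alpha|\le2$, the Cauchy–Schwarz inequality (used twice when $|\alpha|=1$) yields
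$$
|\partial^\alpha B(\psi,\varphi)|\lesssim\kappa^{|\alpha|}\,q^{1/2}\,B(\varphi,\varphi)^{1/2}\qquad(|\alpha|\le2) \tag{3.3}
$$
for all $\varphi\in\mathscr S(\mathbb R^n)$. Taking $\varphi=\psi$, we find in particular that
$$
q^{-1}|\partial^\alpha q|,\quad q\,|\partial^\alpha(1/q)|,\quad|\partial^\alpha\ell|\ \lesssim\ \kappa^{|\alpha|}\qquad(|\alpha|=1,2). \tag{3.4}
$$

For $u=(u_x,u_p)\in\mathbb R^{2n}$, put $u'=\frac12(-u_p,u_x)$ and $D_u=\partial_u+i\partial_{u'}$, where $\partial_u$ is the derivative along $u$. Our candidates for the local covariance and third central moment are the quadratic form and the symmetric trilinear form
$$
\Sigma(u)=|u|^2+\partial_u^2\ell+\partial_{u'}^2\ell+(\partial_{u'}\ell)^2,\qquad
T(u,v,w)=\operatorname{Re}D_uD_vD_w\ell . \tag{3.5}
$$
The key fact is that $T$ is small in any direction in which $\Sigma$ is small.

**Lemma 1.** *At every point of phase space,*
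$$
0\le\Sigma(u)\lesssim\kappa^2|u|^2,\qquad|T(u,v,w)|\lesssim\kappa^2\,\Sigma(u)^{1/2}\,|v|\,|w| . \tag{3.6}
$$

**Proof.** The upper bound on $\Sigma$ follows from (3.4). Let $L_u=u_x\cdot x-iu_p\cdot\nabla$ be the quantisation of the linear function $u\cdot X$. Differentiation and integration by parts in (3.1) give
$$
W(\psi,L_u\varphi)=(u\cdot X+i\partial_{u'})W(\psi,\varphi).
$$
Convolution with $G_1$ converts multiplication by $u\cdot X$ into the operator $u\cdot Y+\partial_u$. Together with Hermitian symmetry, this shows that
$$
B(\psi,L_u\varphi)=(u\cdot Y+D_u)B(\psi,\varphi),\qquad
B(L_u\psi,\varphi)=(u\cdot Y+\overline{D}_u)B(\psi,\varphi),
$$
where $\overline D_u=\partial_u-i\partial_{u'}$. Writing $z=u\cdot Y+D_u\ell$, we obtain
$$
B(\psi,L_u\psi)=qz,\qquad B(L_u\psi,L_u\psi)=q\big(|z|^2+\overline D_uz\big).
$$
Here $\operatorname{Im}z=\partial_{u'}\ell$, and $\overline D_uz=|u|^2+\partial_u^2\ell+\partial_{u'}^2\ell$ because $u\cdot u'=0$.

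Now fix a point $Y_0$, and set $c=\operatorname{Re}z(Y_0)$ and $\varphi=(L_u-c)\psi$. Then
$$
z-c=\frac{B(\psi,\varphi)}{q}\quad\text{everywhere},\qquad B(\varphi,\varphi)=q\,\Sigma(u)\quad\text{at }Y_0 .
$$
The second identity gives $\Sigma(u)\ge0$. Differentiating the first twice by Leibniz' rule, and using (3.3) and (3.4), we find $|\partial^\alpha z|\lesssim\kappa^2\Sigma(u)^{1/2}$ at $Y_0$ for $|\alpha|=2$. This proves the lemma, since $T(u,v,w)=\operatorname{Re}D_vD_wz$. ∎

The quantity $z$ is the analogue of $-i\psi'/\psi$ in Sect. 2, and is a weak value of $L_u$ in the sense of [16]. Its real part $u\cdot(Y+\nabla\ell)$ is familiar in statistics from Tweedie's formula [17].

### 3.3 A classical random variable

We next show that (3.6) suffices for $\Sigma$ and $T$ to be classical moments. Zhao and Gan [13, Lemma 10.5] use a closely related construction, also based on polarisation and independent summands, in polynomial optimisation. See [14] for related results on quartic polynomials.

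**Lemma 2.** *Let $\Sigma$ be a quadratic form and $T$ a symmetric trilinear form on $\mathbb R^{2n}$ obeying (3.6) for some number $\kappa$. Then there is a random vector $Z$ with*
$$
\mathbb EZ=0,\qquad\mathbb E(u\cdot Z)^2=\Sigma(u),\qquad\mathbb E(u\cdot Z)^3=T(u,u,u),\qquad\mathbb E|Z|^4\lesssim\kappa^4 .
$$

**Proof.** Let $d=2n$, and choose an orthonormal basis $(e_i)$ in which $\Sigma(u)=\sum_i\sigma_i^2u_i^2$ with $\sigma_i\ge0$. For each of the $d^3$ ordered triples $(i,j,k)$, put
$$
s=(3d^3)^{-1/2}\min\{\sigma_i,\sigma_j,\sigma_k\}.
$$
By (3.6) and the symmetry of $T$, we have $s\lesssim\kappa$ and $|T_{ijk}|\lesssim\kappa^2s$. Triples with $s=0$ have $T_{ijk}=0$ and are omitted.

For any other triple let $\tau=T_{ijk}/(6s^3)$. The two roots of $\xi^2=\tau\xi+1$ have opposite signs, so there is a random variable $\xi$ of mean zero taking only these values. The quadratic equation gives $\mathbb E\xi^2=1$, $\mathbb E\xi^3=\tau$ and $\mathbb E\xi^4=1+\tau^2$. With fair signs $\varepsilon,\varepsilon'$, independent of each other and of $\xi$, set
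$$
Z_{ijk}=s\,\xi\,(\varepsilon e_i+\varepsilon'e_j+\varepsilon\varepsilon'e_k).
$$
Whether or not the indices are distinct, $Z_{ijk}$ has mean zero and
$$
\begin{aligned}
\mathbb E(u\cdot Z_{ijk})^2&=s^2(u_i^2+u_j^2+u_k^2)\le d^{-3}\,\Sigma(u),\\
\mathbb E(u\cdot Z_{ijk})^3&=T_{ijk}u_iu_ju_k,\\
\mathbb E|Z_{ijk}|^4&\le81s^4(1+\tau^2)\lesssim\kappa^4 .
\end{aligned}
$$
The covariances sum to at most $\Sigma$. Let $Z$ be the sum of the $Z_{ijk}$, taken independent, and of an independent centred Gaussian vector supplying the remaining covariance. Second and third moments of independent centred variables add, and the fourth moment bound follows from Minkowski's inequality. ∎

### 3.4 Averaging Taylor's formula

We can now prove (II′). At each point $Y$, let $V=\nabla\ell+Z$, with $Z$ given by Lemmas 1 and 2. Then $\mathbb E|V|^4\lesssim\kappa^4$. Since $A\ge0$, Taylor's formula gives
$$
0\le\mathbb EA(Y+V)\le\sum_{|\alpha|\le3}\frac{\partial^\alpha A(Y)}{\alpha!}\,\mathbb EV^\alpha+O(M\kappa^4). \tag{3.7}
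$$
We will multiply the right-hand side by $q$ and integrate over $Y$. The moments appearing there are smooth functions of $Y$, so no measurable choice of $Z$ is needed.

Let subscripts $1$ and $2$ denote $\partial_u$ and $\partial_{u'}$. We claim that
$$
\begin{aligned}
q\,\mathbb E(u\cdot V)&=q_1,\\
q\,\mathbb E(u\cdot V)^2&=|u|^2q+q_{11}+q_{22},\\
q\,\mathbb E(u\cdot V)^3&=\big(3|u|^2q+q_{11}+3q_{22}\big)_1-6\,(q\,\ell_{12})_2 .
\end{aligned}\tag{3.8}
$$
The first two lines are immediate from (3.5). For the third, $T(u,u,u)=\ell_{111}-3\ell_{122}$, so
$$
\begin{aligned}
\mathbb E(u\cdot V)^3&=T(u,u,u)+3\ell_1\Sigma(u)+\ell_1^3\\
&=3|u|^2\ell_1+\big(\ell_{111}+3\ell_1\ell_{11}+\ell_1^3\big)+3\big(\ell_1\ell_{22}+\ell_1\ell_2^2-\ell_{122}\big).
\end{aligned}
$$
The first bracket is $q_{111}/q$. The second is $\big(q_{122}-2(q\ell_{12})_2\big)/q$, because
$$
q_{122}=q\big(\ell_1\ell_{22}+\ell_1\ell_2^2+\ell_{122}+2\ell_2\ell_{12}\big),\qquad(q\ell_{12})_2=q\big(\ell_{122}+\ell_2\ell_{12}\big).
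$$

Each line of (3.8) is an identity between polynomials in $u$. Comparing coefficients, we can evaluate the integral of (3.7) against $q$ order by order.

- Orders zero and one contribute $\int Aq+\int\nabla A\cdot\nabla q=\int(A-\triangle A)q$.
- At order two, $q\,\mathbb EV_iV_j$ equals $\delta_{ij}q$ plus a fixed linear combination of second derivatives of $q$. Two integrations by parts show that the contribution is $\frac12\int(\triangle A)q+O(M)$.
- At order three, $q\,\mathbb EV_iV_jV_k$ is a fixed linear combination of first derivatives of the functions $q$, $\partial^\alpha q$ and $q\,\partial^\alpha\ell$ with $|\alpha|=2$. These functions are $O(q\kappa^2)$ by (3.4). One integration by parts and (3.2) show that the contribution is $O(M)$.
- The remainder contributes $O(M)$, again by (3.2).

Altogether,
$$
\int\big(A-\tfrac12\triangle A\big)\,q\ge-C_nM. \tag{3.9}
$$

It remains to undo the smoothing, by a correction which is standard for Wick quantisation (cf. [8]). The heat equation gives $\frac{d}{dt}\,G_t*(A-\frac t2\triangle A)=-\frac t4\,G_t*\triangle^2A$. Integrating over $0<t<1$ and pairing with $W_\psi$, we obtain
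$$
\langle A_w\rangle_\psi=\int\big(A-\tfrac12\triangle A\big)q+\frac14\int_0^1dt\;t\int(\triangle^2A)\,(G_t*W_\psi).
$$
Now $G_t*W_\psi$ is an average of translates of $W_\psi$, each of which is the Wigner function of a normalised state. The last term is therefore at most $\frac18\|(\triangle^2A)_w\|$ in modulus, and (II′) follows from (3.9). ∎

### 3.5 Summing over momentum shells

The passage from (II′) to (II) is the usual dyadic rescaling. Constants may now depend on $F$ and $\chi$, but not on $\psi$ or on the shell index $j$.

For real $b\in C_0^\infty(\mathbb R^{2n})$, let $\widehat b(k,p)$ be its Fourier transform in $x$. In momentum space, the definition of $b_w$ reads
$$
\langle b_w\rangle_\psi=\int\frac{d^nk\,d^np}{(2\pi)^{2n}}\;\widehat b(k,p)\,\overline{\widehat\psi(p+k/2)}\,\widehat\psi(p-k/2), \tag{3.10}
$$
and Cauchy–Schwarz in $p$ gives
$$
\|b_w\|\le\int\frac{d^nk}{(2\pi)^n}\,\sup_p|\widehat b(k,p)| . \tag{3.11}
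$$

Write $\omega(p)=(1+|p|^2)^{1/2}$. Choose a smooth $\theta\ge0$, supported in $[\frac12,2]$, with $\sum_{j\ge0}\theta(2^{-j}s)=1$ for $s\ge1$. Set $A_j=\chi F\,\theta(2^{-j}\omega)$. Each $A_j$ is nonnegative and compactly supported, vanishes for $x\notin\operatorname{supp}\chi$, and satisfies
$$
|\partial_x^\alpha\partial_p^\beta A_j|\le C_{\alpha\beta}\,2^{j(2-|\beta|)} . \tag{3.12}
$$

We apply (II′) to $A(x,p)=A_j(2^{-j/2}x,2^{j/2}p)$, whose fourth derivatives are bounded uniformly in $j$ by (3.12). A unitary dilation carries $A_w$ to $(A_j)_w$, and carries $(\triangle^2A)_w$ to $(b_j)_w$, where
$$
b_j=(2^{-j}\triangle_x+2^j\triangle_p)^2A_j .
$$
By (3.12), each $\partial_x^\alpha b_j$ is bounded uniformly in $j$. Hence $|\widehat b_j(k,p)|\le C(1+|k|)^{-n-1}$, and (3.11) gives $\|(b_j)_w\|\le C$. We conclude that
$$
\langle(A_j)_w\rangle_\varphi\ge-C\|\varphi\|^2\qquad(\varphi\in\mathscr S(\mathbb R^n),\ j\ge0). \tag{3.13}
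$$

Given a normalised $\psi$, define $\psi_j$ by multiplying $\widehat\psi$ by a smooth cutoff with values in $[0,1]$, equal to $1$ where $2^{j-2}\le\omega\le2^{j+2}$ and vanishing unless $2^{j-3}<\omega<2^{j+3}$. Then $\sum_j\|\psi_j\|^2\le6$.

For $b=A_j$, the integrands in (3.10) for $\psi$ and for $\psi_j$ coincide when $|k|\le2^{j-1}$, because $|\omega(p\pm k/2)-\omega(p)|\le|k|/2$. Moreover, $|\widehat A_j(k,p)|\le C4^j|k|^{-n-3}$ by (3.12). Applying Cauchy–Schwarz to the remaining range of $k$, we get
$$
\big|\langle(A_j)_w\rangle_\psi-\langle(A_j)_w\rangle_{\psi_j}\big|\le C2^{-j}.
$$
Since $W_\psi$ is a Schwartz function, we may sum over $j$ by dominated convergence. With (3.13), this gives
$$
\int d^nx\,\chi(x)\langle\rho_F(x)\rangle_\psi=\sum_{j\ge0}\langle(A_j)_w\rangle_\psi\ge-C\sum_{j\ge0}\big(\|\psi_j\|^2+2^{-j}\big)\ge-8C,
$$
which is (II). ∎

## 4 Dynamical quantum inequalities

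We now restore $\hbar$ and adopt the setting of [1, Sect. 4]. Let $H$ be self-adjoint on $\mathscr H=L^2(\mathcal M,d\nu)$, where $\mathcal M$ is a topological measure space, and let $P_\Omega$ be its spectral projections. Put $p_k(E)=(1+E^2)^{k/2}$ and $\mathscr H_k=D(p_k(H))$. The standing assumption is that, for some $k>0$, the elements of $\mathscr H_k$ are continuous functions whose values are given by
$$
\psi(x)=\langle\eta_x\mid p_k(H)\psi\rangle \tag{4.1}
$$
for suitable vectors $\eta_x\in\mathscr H$. The local spectral measure at $x$ is
$$
d\mu_x(E)=p_k(E)^2\,d\langle\eta_x\mid P_E\eta_x\rangle .
$$
For bounded $\Omega$, the number $\mu_x(\Omega)$ is the squared norm of the functional $\psi\mapsto\psi(x)$ on $P_\Omega\mathscr H$. In particular, adding a constant to $H$ simply translates $\mu_x$.

For $\psi\in\mathscr H_{k+1}$ and $\psi_t=e^{-iHt/\hbar}\psi$, the averaged position and energy densities are
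$$
\langle\rho_x(f)\rangle_\psi=\int dt\,f(t)\,|\psi_t(x)|^2,\qquad
\langle h_x(f)\rangle_\psi=\int dt\,f(t)\operatorname{Re}\overline{\psi_t(x)}\,(H\psi_t)(x).
$$
In what follows $f=g^2$, where $g$ is real, compactly supported and square-integrable. The bounds are finite whenever $g$ is smooth.

**(III)** *For $a<b$, every normalised $\psi\in P_{[a,b]}\mathscr H$ satisfies*
$$
a\langle\rho_x(f)\rangle_\psi-\int\frac{du}{2\pi}\,Q_-(u)|\widehat g(u)|^2
\le\langle h_x(f)\rangle_\psi\le
b\langle\rho_x(f)\rangle_\psi+\int\frac{du}{2\pi}\,Q_+(u)|\widehat g(u)|^2,
$$
*where*
$$
Q_-(u)=\int_{[a,b]}d\mu_x(E)\,\{\hbar u+a-E\}_+,\qquad Q_+(u)=\int_{[a,b]}d\mu_x(E)\,\{\hbar u-b+E\}_+ .
$$
*The lower bound extends to normalised $\psi\in P_{[a,\infty)}\mathscr H_{k+1}$, and the upper bound to normalised $\psi\in P_{(-\infty,b]}\mathscr H_{k+1}$, when the corresponding half-line is used in defining $Q_\mp$. In all cases $Q_\pm$ are nonnegative, nondecreasing and polynomially bounded.*

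**(IV)** *If $\int_{\mathbb R^-}d\mu_x(E)\,(1+|E|)<\infty$, then every $c\in\mathbb R$ and every normalised $\psi\in\mathscr H_{k+1}$ satisfy*
$$
\langle h_x(f)\rangle_\psi\ge c\langle\rho_x(f)\rangle_\psi-\int\frac{du}{2\pi}\,S(H-c;u)\,|\widehat g(u)|^2,
$$
*where $S(H-c;u)=\int d\mu_x(E)\,\{\hbar u+c-E\}_+$ is nonnegative, nondecreasing and polynomially bounded in $u$. The dual upper bound holds under the corresponding condition on $\mathbb R^+$.*

Before giving the proof, we recall how backflow fits in. For a particle of mass $m$ on the line, take $H=-i\hbar\,d/dx$ and $k=1$. Then $\psi_t(x)=\psi(x-t)$, and the energy density at the origin is $m\,j_\psi(-t)$, where $j_\psi=(\hbar/m)\operatorname{Im}\overline\psi\psi'$ is the probability flux. Also $d\mu_0=dE/(2\pi\hbar)$, so the half-line $[0,\infty)$ gives $Q_-(u)=\hbar\{u\}_+^2/(4\pi)$. By Plancherel's theorem and the evenness of $|\widehat g|$, (III) becomes
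$$
\int dx\;j_\psi(x)\,|g(x)|^2\ge-\frac{\hbar}{8\pi m}\int dx\,|g'(x)|^2 \tag{4.2}
$$
for real $g\in C_0^\infty(\mathbb R)$ and normalised right-moving $\psi\in W^{2,2}(\mathbb R)$. Both sides are continuous in $\psi$ and $g$ for the $W^{1,2}$ norm, and additive over the real and imaginary parts of $g$. Thus (4.2) holds for all complex $g\in W^{1,2}(\mathbb R)$ and all normalised right-moving $\psi\in W^{1,2}(\mathbb R)$, which is the most general form stated in [1].

**Proof of (III) and (IV).** Let $\Omega$ be a Borel set, let $\psi\in P_\Omega\mathscr H_{k+1}$ be normalised, and let $c\in\mathbb R$. Suppose first that $g$ is smooth, and consider the scalar function
$$
w(t)=g(t)\,e^{ict/\hbar}\,\psi_t(x).
$$
By (4.1), $\psi_t(x)$ is continuously differentiable in $t$, with $i\hbar\,\partial_t\psi_t(x)=(H\psi_t)(x)$. In the product $\overline w\,i\hbar w'$, the term containing $g'$ is purely imaginary. Plancherel's theorem therefore gives
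$$
\langle h_x(f)\rangle_\psi-c\langle\rho_x(f)\rangle_\psi=\operatorname{Re}\int dt\;\overline w\,i\hbar w'=-\int\frac{ds}{2\pi}\,\hbar s\,|\widehat w(s)|^2 . \tag{4.3}
$$
By (4.1) again, $\widehat w(s)=\langle\eta_x\mid\widehat g(s+[H-c]/\hbar)\,p_k(H)P_\Omega\psi\rangle$, so Cauchy–Schwarz yields
$$
|\widehat w(s)|^2\le\int_\Omega d\mu_x(E)\,\big|\widehat g(s+[E-c]/\hbar)\big|^2 . \tag{4.4}
$$
Discard the range $s<0$ in (4.3), insert (4.4), and substitute $u=s+(E-c)/\hbar$. The integrand has one sign, so Tonelli's theorem applies, and
$$
\langle h_x(f)\rangle_\psi-c\langle\rho_x(f)\rangle_\psi\ge-\int\frac{du}{2\pi}\,|\widehat g(u)|^2\int_\Omega d\mu_x(E)\,\{\hbar u+c-E\}_+ . \tag{4.5}
$$
If $g$ is only square-integrable, convolve it with a nonnegative smooth approximate identity of compact support. This does not increase $|\widehat g|$, and the left-hand side of (4.5) converges because both densities are bounded in $t$. So (4.5) holds in this case too.

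The lower bounds in (III) are the cases $c=a$ and $\Omega=[a,b]$ or $[a,\infty)$ of (4.5), and (IV) is the case $\Omega=\mathbb R$. Replacing $H$ by $-H$ and $g(t)$ by $g(-t)$ gives the upper bounds.

Finally, the inner integral in (4.5) is plainly nonnegative and nondecreasing in $u$. With $R=|\hbar u|+|c|$, it is at most
$$
R\,p_k(R)^2\|\eta_x\|^2+\int_{\Omega\cap\mathbb R^-}d\mu_x(E)\,(R+|E|).
$$
This is polynomially bounded if $\Omega$ is bounded below, or under the hypothesis of (IV). ∎

## 5 Conclusion

We have recovered statements (I)–(IV) of [1], and the backflow bound, without adding a hypothesis or weakening a conclusion.

First, the kinematical inequality no longer depends on the Fefferman–Phong theorem or on any structure theory for nonnegative functions. These are replaced by the Cauchy–Schwarz estimate (3.6), an explicit random vector, and the three identities (3.8). The argument uses only that $\chi F$ is a nonnegative element of $S^2$ with compact support in $x$, so it also gives a new proof of the Fefferman–Phong inequality for such symbols. We have not considered the general Weyl–Hörmander classes of [5].

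Second, all the dynamical inequalities are cases of (4.5), which follows from the two lines (4.3) and (4.4). The theorem for an arbitrary Hamiltonian is thus no harder than its special case for the flux.
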